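\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cGu}{\mathcal G^{(0)}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bft}{\mathbf t}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Reiter's condition and Liouville property]
{Reiter's condition and Liouville property on every fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
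We show that Reiter's condition does not imply the Liouville property for
locally compact semigroupoids, even if the transition probabilities are only
required to be Borel. We then give a stable form of Reiter's condition which
is equivalent to the Liouville property for all locally compact and all Borel
semigroupoids. For \'etale semigroupoids, in particular for actions of
discrete semigroups, Reiter's condition alone is enough.
\end{abstract}

\maketitle

\section{Introduction}

A random walk has the Liouville property if its bounded harmonic functions are
constant. Furstenberg \cite{F} conjectured that the amenable groups are exactly
those which carry such a walk. This was established for $\sigma$-compact
locally compact groups by Kaimanovich and Vershik \cite{KV} and by Rosenblatt
\cite{Ro}, and for second countable topological groups by Schneider and Thom
\cite{ST}. Kaimanovich \cite{K} formulated the Liouville property for
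groupoids, where there is one Markov chain on each fibre, and conjectured that
it again characterises amenability. His conjecture was proved by Chu and Li
\cite{CL} and, for measured groupoids, independently by B\"uhler and
Kaimanovich \cite{BK}.

Chu and Li work more generally with semigroupoids, and express amenability by
Reiter's condition. For measure semigroupoids, where a null set of fibres may
be discarded, they prove that this condition is equivalent to the Liouville
property. For locally compact semigroupoids no fibre may be discarded, and
their two implications do not match. The Liouville property implies Reiter's
condition \cite[Theorem~4.2]{CL}, but the converse is proved under the
\emph{uniform and tight} Reiter's condition \cite[Theorem~5.6]{CL}. For
groupoids with a Haar system the extra hypotheses are automatic, by a theorem of
Renault \cite{Re} and \cite[Lemma~6.2]{CL}, and Kranz \cite{Kr} has recently
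shown that they even follow from measurewise amenability. For actions of discrete
semigroups, uniformity is still assumed in \cite[Theorem~6.7]{CL}. This leaves
the question whether Reiter's condition by itself characterises the Liouville
property of a locally compact semigroupoid.

The answer is no. We construct a cancellative locally compact semigroupoid
over the Cantor set, with countable fibres, which satisfies the tight Reiter's
condition, and on which every Borel system of transition probabilities has
non-constant bounded harmonic functions on some fibre
(Theorem~\ref{counter}). The failure is invisible to measure and to category:
under Reiter's condition there is always a continuous system which is Liouville
on a comeagre set of fibres of full measure, for any prescribed measure
(Theorem~\ref{generic}).

We also determine what has to be added to Reiter's condition. Call a sequence
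of approximately invariant systems \emph{stable} if, roughly speaking, its rate
of convergence survives convolution on the left by its own terms
(Definition~\ref{stable}). We prove that a locally compact or Borel
semigroupoid is Liouville if and only if it has a stable sequence, and that a
generic convex combination of such a sequence is then Liouville on every fibre
(Theorem~\ref{main}). Uniform convergence implies stability, so this contains
\cite[Theorem~5.6]{CL} with the tightness hypothesis removed. Uniformity is not
necessary, even for semigroups (Example~\ref{monoid}). For a class which
includes all \'etale semigroupoids, and hence all continuous actions of
countable monoids, the Liouville property is equivalent to Reiter's condition
with no further hypothesis, and even to its measurewise version
(Theorem~\ref{regular}). Finally, Reiter's condition gives the Liouville
property on every fibre of a Borel groupoid with countable fibres and
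hyperfinite orbit relation (Theorem~\ref{hyperfinite}). We have not been able
to remove hyperfiniteness from this last result.

The positive results build on known methods. Splitting a convolution power at
the first occurrence of a rare step goes back to \cite{KV}, and was adapted to
groupoids in \cite{CL,BK}. That left convolution preserves approximate
invariance is the key observation of \cite{BK}. The passage from measures to
uniform estimates follows \cite{AR,Re,Kr}. The counterexample uses Ramsey
theory instead. It is inspired by the use of the Galvin--Prikry theorem
\cite{GP} to show that the shift graph has no finite Borel colouring
\cite{KST}.

We fix the definitions in \S\,\ref{sgpd} and collect the estimates for
convolutions in \S\,\ref{conv}. The two directions of the characterisation
occupy \S\,\ref{LR} and \S\,\ref{RL}. The counterexample is given in
\S\,\ref{no}, which can be read directly after \S\,\ref{sgpd}. Special cases
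are treated in \S\,\ref{special}.

\section{Semigroupoids}\label{sgpd}

We use the framework of \cite{CL}, whose results are quoted with the numbering
of the arXiv version. Put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Norms of
measures are total variation norms, and $\prec$ denotes absolute continuity.

A \emph{semigroupoid} is a small category. We identify it with its set $\cG$ of
morphisms, and write $\cGu\subseteq\cG$ for the units and $\bfs,\bft$ for the
source and target maps. The product $\gamma\eta$ is defined when
$\bfs(\gamma)=\bft(\eta)$. The \emph{fibre} over $x\in\cGu$ is
$\cG^x=\bft^{-1}(x)$. If $\nu$ is a measure on $\cG^{\bfs(\gamma)}$, then
$\gamma\nu$ is its image on $\cG^{\bft(\gamma)}$ under $\eta\mapsto\gamma\eta$.
We call $\cG$ \emph{Borel} if it is a standard Borel space with Borel structure
maps, and \emph{locally compact} if it is a second countable locally compact
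Hausdorff space with continuous structure maps.

A family $(\lambda^x)$ of measures on the fibres is \emph{Borel} if
$x\mapsto\lambda^x(E)$ is Borel for all Borel sets $E$. It is \emph{continuous}
if the measures are Radon and $x\mapsto\lambda^x(f)$ is continuous for all
$f\in C_c(\cG)$. A \emph{quasi-Haar system} is a Borel family $\lambda$ of
nonzero measures, continuous if $\cG$ is locally compact, such that
$\gamma\lambda^{\bfs(\gamma)}\prec\lambda^{\bft(\gamma)}$ for all $\gamma$. We
also require $\cG$ to be a countable union of Borel sets $E$ with
$\sup_x\lambda^x(E)<\infty$, which is automatic in the locally compact case.
Every semigroupoid below comes with a quasi-Haar system $\lambda$.

By a \emph{system} we mean a Borel family $\sigma=(\sigma^x)$ of probability
measures with $\sigma^x\prec\lambda^x$. These are the $\lambda$-adapted systems
of \cite{CL}. The jointly Borel Radon--Nikodym derivatives asked for there
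always exist, by martingale convergence along a generating sequence of finite
partitions. A system is \emph{admissible} if it is continuous in the locally
compact case; in the Borel case every system is admissible. The convolution of
a finite measure $\nu$ on $\cG^x$ with a system $\tau$, and that of two
systems, are
\[
 \nu*\tau=\int\zeta\tau^{\bfs(\zeta)}\,d\nu(\zeta),\qquad
 (\sigma*\tau)^x=\sigma^x*\tau .
\]
Convolution is associative, and $\pi^{*k}$ denotes the $k$-th power of $\pi$.

\subsection{Reiter's condition}
As in \cite{BK}, the \emph{discrepancy} of a system $\sigma$ is the Borel
function
\[
 d_\sigma:\cG\to[0,2],\qquad
 d_\sigma(\gamma)=\norm{\sigma^{\bft(\gamma)}-\gamma\sigma^{\bfs(\gamma)}}.
\]

\begin{definition}
A \emph{Reiter sequence} is a sequence $(\theta_n)$ of admissible systems with
$d_{\theta_n}\to0$ pointwise, and $(\cG,\lambda)$ is \emph{Reiter} if it has
one. In the locally compact case, the sequence is \emph{uniform} if the
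convergence is uniform on compact sets. It is \emph{tight} if for each $n$ and
each compact $K\subseteq\cGu$, the measures $\theta_n^x$, $x\in K$, are carried
by a common compact set.
\end{definition}

Given a probability measure $\mu$ on $\cGu$, put
$\mu\star\lambda=\int\lambda^x\,d\mu(x)$. The measure semigroupoid
$(\cG,\lambda,\mu)$ is \emph{Reiter} if there are systems $\theta_n$ with
$\int d_{\theta_n}\,dm\to0$ for every finite measure $m\prec\mu\star\lambda$.

\begin{definition}\label{stable}
Let $(\theta_n)$ be a sequence of admissible systems, and let $\cW$ be the set
of finite convolution products of its terms, including the empty product. The
sequence is \emph{stable} if for every $\ve>0$ there are sets $B_1,B_2,\dots$
covering $\cG$ such that
\[
 \limsup_{n\to\infty}\ \sup_{\gamma\in B_j}d_{\sigma*\theta_n}(\gamma)\le\ve
 \qquad(j\in\N,\ \sigma\in\cW).
\]
We say that $(\cG,\lambda)$ is \emph{stably Reiter} if it has a stable
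sequence.
\end{definition}

The empty product shows that a stable sequence is a Reiter sequence.
Conversely, by \eqref{pointwise} below, a Reiter sequence admits such a cover
for each single $\sigma$. Stability asks for a cover which does not depend on
$\sigma$.

\subsection{Liouville property}
A system $\pi$ defines a Markov operator on each $L^\infty(\cG^x,\lambda^x)$ by
\[
 P_xf(\zeta)=\int f(\zeta\eta)\,d\pi^{\bfs(\zeta)}(\eta).
\]
Its fixed points are called \emph{harmonic}.

\begin{definition}
The system $\pi$ is \emph{Liouville at $x$} if every harmonic
$f\in L^\infty(\cG^x,\lambda^x)$ is constant. We call $(\cG,\lambda)$
\emph{Liouville} if some admissible system is Liouville at every unit.
\end{definition}

A locally compact semigroupoid is \emph{Borel Reiter} or \emph{Borel Liouville}
if its underlying Borel semigroupoid is Reiter or Liouville, respectively.

\section{Convolution of systems of measures}\label{conv}

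Convolutions and countable convex combinations of admissible systems are
admissible. Indeed, absolute continuity follows from
$\zeta\tau^{\bfs(\zeta)}\prec\lambda^{\bft(\zeta)}$, and the convolution of two
continuous systems is continuous by \cite[Lemma~3.4]{CL}. The following
estimates are essentially in \cite{CL,BK}.

\begin{lemma}\label{basic}
The discrepancy $d_\sigma$ is a convex function of $\sigma$. For systems
$\sigma,\tau$ and $\gamma\in\cG$ we have
\begin{itemize}
\item[\rm a)] $|d_\sigma(\gamma)-d_\tau(\gamma)|\le
 \|\sigma^{\bft(\gamma)}-\tau^{\bft(\gamma)}\|
 +\|\sigma^{\bfs(\gamma)}-\tau^{\bfs(\gamma)}\|$;
\item[\rm b)] $d_{\sigma*\tau}(\gamma)\le d_\sigma(\gamma)$;
\item[\rm c)] $d_{\sigma*\tau}(\gamma)\le
 \int d_\tau\,d(\sigma^{\bft(\gamma)}+\gamma\sigma^{\bfs(\gamma)})$.
\end{itemize}
\end{lemma}

\begin{proof}
Convexity and a) follow from the triangle inequality. Since
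$\gamma(\nu*\tau)=(\gamma\nu)*\tau$, we have
\[
 d_{\sigma*\tau}(\gamma)
 =\norm{(\sigma^{\bft(\gamma)}-\gamma\sigma^{\bfs(\gamma)})*\tau},
\]
which gives b). If $\nu$ is a probability measure on $\cG^x$, then
$\norm{\tau^x-\nu*\tau}\le\int d_\tau\,d\nu$. Applying this to
$\nu=\sigma^{\bft(\gamma)}$ and to $\nu=\gamma\sigma^{\bfs(\gamma)}$ gives c).
\end{proof}

By c) and dominated convergence, a Reiter sequence satisfies
\begin{equation}\label{pointwise}
 d_{\sigma*\theta_n}\longrightarrow0\quad\text{pointwise, for every system }
 \sigma.
\end{equation}

\begin{proposition}\label{suff}
A Reiter sequence $(\theta_n)$ is stable if
\begin{itemize}
\item[\rm a)] its terms commute with each other, or
\item[\rm b)] $\cG$ is locally compact and the sequence is uniform.
\end{itemize}
\end{proposition}

\begin{proof}
a) For $\sigma\in\cW$ we have
$d_{\sigma*\theta_n}=d_{\theta_n*\sigma}\le d_{\theta_n}$. So we may take
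$B_j=\{\gamma:d_{\theta_n}(\gamma)\le\ve\text{ for all }n\ge j\}$.

b) We show that $\sup_Bd_{\sigma*\theta_n}\to0$ for every compact $B$ and every
continuous system $\sigma$. This suffices because $\cG$ is $\sigma$-compact.
Let $\delta>0$, and take $0\le f_k\in C_c(\cG)$ increasing to $1$. By Dini's
theorem, $\sigma^x(f_k)\to1$ uniformly on $\bfs(B)\cup\bft(B)$. Hence there is
a compact set $C$ with $\sigma^x(C)>1-\delta$ for all these $x$. The set
$C'=C\cup BC$ is compact, and for $\gamma\in B$ both $\sigma^{\bft(\gamma)}$
and $\gamma\sigma^{\bfs(\gamma)}$ give it mass greater than $1-\delta$. By
Lemma~\ref{basic}~c),
\[
 \sup_Bd_{\sigma*\theta_n}\le2\sup_{C'}d_{\theta_n}+4\delta .
\]
Now let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Liouville property implies stable Reiter's condition}\label{LR}

This is the easy direction. It rests on a standard form of the $0$--$2$ law
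\cite{De}, used in the same way in \cite{K,CL}. We include the short proof.

\begin{lemma}\label{02}
Let $\pi$ be a system and $x\in\cGu$.
\begin{itemize}
\item[\rm a)] If $d_{\pi^{*k}}\to0$ $\lambda^x$-almost everywhere, then $\pi$
is Liouville at $x$.
\item[\rm b)] If $\pi$ is Liouville at $x$ and $\rho=\frac12(\pi+\pi^{*2})$,
then $d_{\rho^{*k}}(\gamma)\to0$ for every $\gamma\in\cG^x$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $f$ be harmonic and put $c_k=(\pi^{*k})^x(f)$. From $f=P_x^kf$ we get
$|f(\gamma)-c_k|\le\norm f_\infty d_{\pi^{*k}}(\gamma)$ for almost every
$\gamma$. Hence $f$ is almost everywhere constant.

b) The contraction $L\nu=\nu*\pi$ of $L^1(\cG^x,\lambda^x)$ has adjoint $P_x$.
By the Hahn--Banach theorem, the range of $I-L$ is dense in the space of
measures of total mass zero. Right convolution by $\rho$ is the contraction
$R=\frac12L(I+L)$, and
\[
 \norm{R^k(I-L)}\le2^{-k}\sum_{j=0}^{k+1}
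 \left|\binom kj-\binom k{j-1}\right|
 =2^{1-k}\binom k{\lfloor k/2\rfloor}\longrightarrow0 .
\]
Thus $R^k\nu\to0$ whenever $\nu$ has total mass zero. Apply this to
$\nu=\rho^x-\gamma\rho^{\bfs(\gamma)}$.
\end{proof}

\begin{proposition}\label{LtoR}
If $(\cG,\lambda)$ is Liouville, then it has a Reiter sequence with commuting
terms, and so it is stably Reiter.
\end{proposition}

\begin{proof}
Take $\theta_n=\rho^{*n}$ in Lemma~\ref{02}~b) and use
Proposition~\ref{suff}~a).
\end{proof}

\section{Stable Reiter's condition implies Liouville property}\label{RL}

Fix a sequence $(\theta_n)$ of admissible systems, with $\cW$ as in
Definition~\ref{stable}. Let $\Delta$ be the Polish space of probability
vectors in $\ell^1(\N)$. Each $a\in\Delta$ gives an admissible system
$\pi_a=\sum_na_n\theta_n$. The next lemma is the Kaimanovich--Vershik
construction in the language of Baire category.

\begin{lemma}\label{baire}
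Let $\mathcal M$ be a nonempty set of probability measures on $\cG$, and put
$[\sigma]=\sup_{m\in\mathcal M}\int d_\sigma\,dm$. Let $\ve>0$, and suppose that
$\limsup_n[\sigma*\theta_n]\le\ve$ for all $\sigma\in\cW$. Then
\[
 U=\{a\in\Delta:[\pi_a^{*k}]<2\ve\text{ for some }k\}
\]
is open and dense in $\Delta$.
\end{lemma}

\begin{proof}
We have $\sup_x\|(\pi_a^{*k})^x-(\pi_b^{*k})^x\|\le k\norm{a-b}_1$. So
$a\mapsto[\pi_a^{*k}]$ is continuous by Lemma~\ref{basic}~a), and $U$ is open.

Let $a$ be finitely supported, put $\sigma=\pi_a$, and let $0<t<1$. Choose $k$
with $2(1-t)^k<\ve/2$. Each $\sigma^{*j}$, $j\ge0$, is a finite convex
combination of elements of $\cW$. We can therefore choose $n$ with
$[\sigma^{*j}*\theta_n]<3\ve/2$ for all $0\le j<k$. Put $b=(1-t)a+t\delta_n$,
so that $\pi_b=(1-t)\sigma+t\theta_n$. Expanding up to the first factor
$t\theta_n$, we get
\[
 \pi_b^{*k}=\sum_{j=0}^{k-1}t(1-t)^j\,
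 \sigma^{*j}*\theta_n*\pi_b^{*(k-1-j)}+(1-t)^k\sigma^{*k}.
\]
By convexity and Lemma~\ref{basic}~b),
$[\pi_b^{*k}]\le3\ve/2+2(1-t)^k<2\ve$. Thus $b\in U$ and
$\norm{a-b}_1\le2t$, which proves density.
\end{proof}

\begin{theorem}\label{main}
Let $(\cG,\lambda)$ be a locally compact or Borel semigroupoid. The following
conditions are equivalent.
\begin{itemize}
\item[\rm (i)] $(\cG,\lambda)$ is Liouville.
\item[\rm (ii)] $(\cG,\lambda)$ has a Reiter sequence with commuting terms.
\item[\rm (iii)] $(\cG,\lambda)$ is stably Reiter.
\end{itemize}
Moreover, if $(\theta_n)$ is stable, then $\pi_a$ is Liouville at every unit
for all $a$ in a comeagre subset of $\Delta$.
\end{theorem}

\begin{proof}
Propositions~\ref{LtoR} and~\ref{suff} give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii). Let $(\theta_n)$ be stable. For each
$l\in\N$ take a cover $(B_{l,j})_j$ by nonempty sets as in
Definition~\ref{stable}, with $\ve=1/l$. Lemma~\ref{baire}, applied to the
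point masses of $B_{l,j}$, gives an open dense set $U_{l,j}$. If
$a\in\bigcap_{l,j}U_{l,j}$, then $\inf_kd_{\pi_a^{*k}}(\gamma)=0$ for every
$\gamma$. By Lemma~\ref{basic}~b) the infimum is a limit, so $\pi_a$ is
Liouville at every unit by Lemma~\ref{02}~a).
\end{proof}

Together with Proposition~\ref{suff}~b), this gives the following.

\begin{corollary}\label{uniform}
A locally compact semigroupoid with a uniform Reiter sequence is Liouville.
\end{corollary}

Without stability, the same lemma takes care of most fibres.

\begin{theorem}\label{generic}
Let $(\cG,\lambda)$ be a locally compact semigroupoid which is Reiter, and let
$\mu$ be a probability measure on $\cGu$. Then there is a continuous system
which is Liouville at every point of a comeagre, $\mu$-conull subset of $\cGu$.
\end{theorem}

\begin{proof}
Let $(\theta_n)$ be a Reiter sequence and $m$ a probability measure on $\cG$.
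By \eqref{pointwise}, Lemma~\ref{baire} applies to $\mathcal M=\{m\}$ and every
$\ve$. Hence $\int d_{\pi_a^{*k}}\,dm\to0$ for comeagre many $a$.

Choose a Borel system $\kappa$ with $\kappa^x$ equivalent to $\lambda^x$ for
all $x$, and consider the Borel set
\[
 Z=\Big\{(a,x)\in\Delta\times\cGu:
 \lim_k\int d_{\pi_a^{*k}}\,d\kappa^x=0\Big\}.
\]
Since $d_{\pi_a^{*k}}$ decreases with $k$, Lemma~\ref{02}~a) shows that $\pi_a$
is Liouville at $x$ whenever $(a,x)\in Z$. Taking $m=\kappa^x$, we see that the
section of $Z$ over each $x$ is comeagre in $\Delta$. By the Kuratowski--Ulam
theorem \cite[8.41]{Ke}, the section over $a$ is comeagre in $\cGu$ for
comeagre many $a$. Taking $m=\int\kappa^x\,d\mu(x)$, we see that it is also
$\mu$-conull for comeagre many $a$.
\end{proof}

\section{Reiter's condition does not imply Liouville property}\label{no}

We now show that the exceptional set in Theorem~\ref{generic} cannot be
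removed.

\begin{theorem}\label{counter}
There is a cancellative locally compact semigroupoid $(\cG,\lambda)$, with
countable discrete fibres and with the Cantor set as unit space, which has a
tight Reiter sequence but is not Borel Liouville. In particular, it is not
Liouville.
\end{theorem}

The fibres will look like $\N_0$, up to an auxiliary coordinate, and a walk on
them will have to make long jumps. Reiter's condition holds because the jumps
can be spread out. However, a walk with Borel transition probabilities will
turn out to preserve, up to a summable error, a phase with values in
$\mathbb R/\Z$.

\subsection{The semigroupoid}
Let $X$ be the Cantor set of all subsets of $\N$. We list the elements of
$x\in X$ as $x_0<x_1<\cdots$, with $x_0=\infty$ if $x=\emptyset$. The
\emph{shift} $Tx=x\setminus\{x_0\}$ is a continuous map of $X$; at $\emptyset$
this follows from $Tx\subseteq x$. Put
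\[
 I(x)=\{0\}\cup\{i\in\N:i\ge x_0\},\qquad X_i=\{x\in X:i\in I(x)\}.
\]
Each $X_i$ is clopen. Define
\[
 \cG=\{(x,T^ix,w):x\in X,\ w\in\N_0,\ i\in I(x),\ i\le w\}
 \subseteq X\times X\times\N_0,
\]
with $\bft(x,y,w)=x$, $\bfs(x,y,w)=y$ and $(x,y,w)(y,z,w')=(x,z,w+w')$. If
$i\in I(x)$ and $i'\in I(T^ix)$, then $i+i'\in I(x)$, so $\cG$ is closed under
the product. It is a subsemigroupoid of the groupoid $X\times X\times\Z$, hence
cancellative, and its units are the points $(x,x,0)$. For fixed $w$, the
corresponding part of $\cG$ is a finite union of graphs of continuous maps on
the compact sets $X_i$. So $\cG$ is locally compact, with countable discrete
fibres. Set
\[
 \lambda^x=\sum_{w\ge0}\ \sum_{i=0}^w1_{X_i}(x)\,\delta_{(x,T^ix,w)} .
\]
This family is continuous, and gives finite positive mass to each point of
$\cG^x$. It is therefore a quasi-Haar system.

\begin{lemma}\label{isReiter}
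$(\cG,\lambda)$ has a tight Reiter sequence.
\end{lemma}

\begin{proof}
Let $(i,w)$ be uniformly distributed on the integer points of
$[n,2n)\times[2n,3n)$. Let $\theta_n^x$ be the law of $(x,T^ix,w)$ if
$x\in X_n$, and the law of $(x,x,w)$ otherwise. As $X_n$ is clopen, $\theta_n$
is continuous. It is carried by the compact set $\{w<3n\}$.

Fix $\gamma=(x,T^jx,v)\in\cG$. If $x$ is infinite and $n\ge x_j$, then
$\theta_n^x$ and $\gamma\theta_n^{T^jx}$ are the laws of $(x,T^ix,w)$ and
$(x,T^{i+j}x,w+v)$. Hence $d_{\theta_n}(\gamma)\le2(j+v)/n$. If $x$ is finite
and $x\subseteq[1,n]$, then they are the laws of $(x,\emptyset,w)$ and
$(x,\emptyset,w+v)$. Hence $d_{\theta_n}(\gamma)\le2v/n$.
\end{proof}

Theorem~\ref{counter} follows from this lemma and the next proposition, whose
proof fills the rest of the section.

\begin{proposition}\label{notL}
For every Borel system $\pi$ on $\cG$ there is an infinite set $N\subseteq\N$
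such that $\pi$ is not Liouville at any infinite subset of $N$.
\end{proposition}

\subsection{Reduction to a chain on the integers}
Let $y\in X$ be infinite. The sets $T^iy$ are distinct, so the middle
coordinate under $\pi^y$ defines a probability measure $\hat q^y$ on $I(y)$.
Let $q^y$ be $\hat q^y$ conditioned on $i\ne0$ if $\hat q^y(0)<1$, and let
$q^y=\delta_{y_0}$ otherwise. Then $q^y$ is carried by $[y_0,\infty)$ and is a
Borel function of $y$. For infinite $x$, define a Markov operator on
$\ell^\infty(\N_0)$ by
\[
 Q_xh(p)=\sum_iq^{T^px}(i)\,h(p+i).
\]
Suppose that $Q_xh=h$, and put $f(x,T^px,w)=h(p)$. With $c=\hat q^{T^px}(0)$,
\[
 P_xf(x,T^px,w)=c\,h(p)+(1-c)\,Q_xh(p)=h(p),
\]
so $f$ is harmonic on $\cG^x$. Since $I(x)$ contains all large integers, it is
enough to find a bounded $h$ with $Q_xh=h$ which is not eventually constant.

\subsection{Choice of the fibre}
For infinite $y$, the function $\varphi_y(i)=i+y_i$ is strictly increasing on
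$\N_0$. For $p\ge y_0=\varphi_y(0)$, let $\psi_y(p)$ be the unique $i$ with
\[
 \varphi_y(i)\le p<\varphi_y(i+1).
\]
The function $\psi_y$ is non-decreasing, tends to infinity, and satisfies
$\psi_y(p)<p$. Iterating it from $p\ge y_0$, we eventually reach a point
$r_y(p)$ of $[0,y_0)$, which we call the \emph{root} of $p$.

If $y=T^px$, then $\varphi_x(p+i)=p+\varphi_y(i)$ for all $i$. Hence
$\psi_x(p+i)=p+\psi_y(i)$ for $i\ge y_0$. Consequently,
\begin{equation}\label{ancestor}
 p+r_y(i)\ \text{ is obtained from }p+i\text{ by iterating }\psi_x
 \qquad(y=T^px,\ i\ge y_0).
\end{equation}
Let $\nu^y$ be the image of $q^y$ under $r_y$. It is a probability measure on
$[0,y_0)$, and $y\mapsto\nu^y(r)$ is Borel for each $r\in\N_0$.

\begin{lemma}\label{ramsey}
There are an infinite set $N\subseteq\N$ and integers $0\le C_0\le C_1\le\cdots$
such that every infinite $x\subseteq N$ satisfies
\begin{align}
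 x_{k+1}-x_k&\ge2^{k+1}(C_k+1)&&(k\ge0),\label{gaps}\\
 \nu^{T^px}\{r:C_k<r<x_{p-1}\}&\le2^{-k}+2^{-p}&&(k\ge0,\ p\ge1).
 \label{middle}
\end{align}
\end{lemma}

\begin{proof}
Write $[M]^\infty$ for the set of infinite subsets of an infinite set
$M\subseteq\N$. The Galvin--Prikry theorem (\cite{GP}, \cite[19.11]{Ke}) states
that for every partition of $[M]^\infty$ into finitely many Borel sets, one of
the pieces contains $[M']^\infty$ for some infinite $M'\subseteq M$. Using it
repeatedly, choose infinite sets $M_1\supseteq M_2\supseteq\cdots$ such that,
for each $r\le l$, the function $y\mapsto\nu^y(r)$ varies by at most $1/l$ on
$[M_l]^\infty$. There are then numbers $\nu(r)\ge0$ with
\[
 |\nu^y(r)-\nu(r)|\le1/l\qquad(r\le l,\ y\in[M_l]^\infty).
\]
By Fatou's lemma $\sum_r\nu(r)\le1$. Choose a non-decreasing sequence $(C_k)$
in $\N_0$ with $\sum_{r>C_k}\nu(r)\le2^{-k}$.

We construct $N=\{n_0<n_1<\cdots\}$ inductively, starting with $n_0=1$ and
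$l_0=0$. Given $n_{j-1}$ and $l_{j-1}$, choose $l_j>l_{j-1}$ so large that
\begin{equation}\label{close}
 \sum_{r<n_{j-1}}|\nu^y(r)-\nu(r)|\le2^{-j}\qquad(y\in[M_{l_j}]^\infty).
\end{equation}
Then choose $n_j\in M_{l_j}$ with $n_j-n_{j-1}\ge2^j(C_{j-1}+1)$.

Let $x\in[N]^\infty$ and $p\ge1$. Then $x_p=n_j$ for some $j\ge p$, and
$x_{p-1}\le n_{j-1}$. This gives \eqref{gaps}. Also $T^px\subseteq M_{l_j}$, so
\eqref{close} and the choice of $C_k$ give \eqref{middle}.
\end{proof}

From now on we fix an infinite $x\subseteq N$, and write $\varphi,\psi,Q$ for
$\varphi_x,\psi_x,Q_x$.

\subsection{The phase}
Define $A:\N_0\to[0,\infty)$ by setting $A(p)=p/x_0$ for $0\le p\le x_0$, by the
equation
\[
 A(\varphi(i))=A(i)+1\qquad(i\ge0),
\]
and by linear interpolation on each interval $[\varphi(i),\varphi(i+1)]$. This
is a valid recursion, since it is consistent at $\varphi(0)=x_0$ and
$i+1\le\varphi(i)$. The function $A$ is strictly increasing and unbounded. Let
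$J(p)=[A(p),A(p+1)]$. For $p\ge x_0$ and $i=\psi(p)$, the interval $J(p)$ is one
of $\varphi(i+1)-\varphi(i)$ equal parts of $J(i)+1$. By induction all $J(p)$
have length at most $1$, and so \eqref{gaps} yields
\begin{equation}\label{nested}
 J(p)\subseteq J(\psi(p))+1,\qquad
 |J(p)|\le\frac{2^{-\psi(p)-1}}{C_{\psi(p)}+1}\qquad(p\ge x_0).
\end{equation}
Put $F(p)=\operatorname{dist}(A(p),\Z)\in[0,\frac12]$.

\begin{lemma}\label{drift}
For $p>x_0$ we have $|QF(p)-F(p)|\le2^{1-\psi(p)}$.
\end{lemma}

\begin{proof}
Let $k=\psi(p)$ and $y=T^px$. Take $i\ge y_0$, and let $r=r_y(i)$, so that
$r<y_0=x_p$. By \eqref{ancestor} and \eqref{nested},
\[
 A(p+i)\in J(p+r)+\Z .
\]

Suppose first that $r\le C_k$. Then $J(p+r)\subseteq[A(p),A(p+C_k+1)]$. Since
$\psi$ and $(C_k)$ are non-decreasing, \eqref{nested} shows that the latter
interval has length at most $2^{-k-1}$.

Suppose next that $r\ge x_{p-1}$. Then $\varphi(p-1)\le p+r<\varphi(p)$, that
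is, $\psi(p+r)=p-1$. Hence $A(p+i)\in J(p-1)+\Z$. The interval $J(p-1)$ has
$A(p)$ as an endpoint. Since $p-1\ge x_0$ and $\psi(p-1)\ge k-1$, its length is
at most $2^{-k}$.

In both cases $|F(p+i)-F(p)|\le2^{-k}$. By \eqref{middle} and $k<p$, the
remaining $i$ have total $q^y$-measure at most $2^{1-k}$, and for them
$|F(p+i)-F(p)|\le\frac12$. Adding the two contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{notL}]
The chain with operator $Q$ moves from $p$ to a point
$p'\ge p+x_p=\varphi(p)$. If $p>x_0$, then $p'>x_0$ and
$\psi(p')\ge p\ge\psi(p)+1$. So $\psi$ increases by at least $1$ at each step,
and Lemma~\ref{drift} gives
\[
 |Q^{n+1}F(p)-Q^nF(p)|\le2^{1-\psi(p)-n}\qquad(p>x_0,\ n\ge0).
\]
From any starting point, the chain is beyond $x_0$ after two steps. By
dominated convergence, $h=\lim_nQ^nF$ exists on all of $\N_0$ and satisfies
$Qh=h$. It is bounded, and
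\[
 |h(p)-F(p)|\le2^{2-\psi(p)}\longrightarrow0\qquad(p\to\infty).
\]
Now $A(p)\to\infty$, while $A(p+1)-A(p)\to0$ by \eqref{nested}. Therefore
$\liminf_ph(p)=0$ and $\limsup_ph(p)=\frac12$. Thus $h$ is not eventually
constant, and $\pi$ is not Liouville at $x$.
\end{proof}

\section{Special cases}\label{special}

We turn to two situations in which Reiter's condition does suffice, and end
with an example of a semigroup.

\subsection{\'Etale semigroupoids and transformation semigroups}
Let $\cG$ be locally compact.

\begin{definition}
The quasi-Haar system $\lambda$ is \emph{regular} if the function
$\gamma\mapsto\|g\lambda^{\bft(\gamma)}-\gamma(f\lambda^{\bfs(\gamma)})\|$ is
continuous for all $f,g\in C_c(\cG)$.
\end{definition}

\begin{example}\label{regex}
a) Suppose that $\cG$ is \emph{\'etale}, that is, $\bft$ is a local
homeomorphism. Then the counting measures form a regular quasi-Haar system.
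Indeed, near a given $\gamma_0$, the measure
$g\lambda^{\bft(\gamma)}-\gamma(f\lambda^{\bfs(\gamma)})$ is a finite sum of
point masses in $\cG^{\bft(\gamma)}$, whose weights and positions are
continuous in $\gamma$. Positions which agree at $\gamma_0$ agree nearby,
because $\bft$ is locally injective. Positions which differ at $\gamma_0$
differ nearby, because $\cG$ is Hausdorff. Hence the norm is continuous.

b) Let a monoid $S$ act continuously on the right of a second countable locally
compact space $X$. The semigroupoid $X\rtimes S$ is the set $X\times S$ with the
product $(x,s)(x.s,s')=(x,ss')$. If $S$ is countable and discrete, then
$X\rtimes S$ is \'etale. If $S$ is a closed submonoid of positive left Haar
measure in a second countable locally compact group $H$, then the restricted
Haar measure on each fibre gives a regular quasi-Haar system, because
translation is continuous on $L^1(H)$.
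\end{example}

For groupoids with a Haar system, the next theorem is known by
\cite{Re,CL,Kr}. Our proof adapts the Hahn--Banach argument of \cite{AR,Re} and
the averaging argument of \cite{Kr} so that no inverses are needed.

\begin{theorem}\label{regular}
Let $(\cG,\lambda)$ be a locally compact semigroupoid with $\lambda$ regular,
for instance an \'etale semigroupoid. The following conditions are equivalent.
\begin{itemize}
\item[\rm (i)] $(\cG,\lambda,\mu)$ is Reiter for every probability measure
$\mu$ on $\cGu$.
\item[\rm (ii)] $(\cG,\lambda)$ is Borel Reiter.
\item[\rm (iii)] $(\cG,\lambda)$ is Reiter.
\item[\rm (iv)] $(\cG,\lambda)$ has a uniform and tight Reiter sequence.
\item[\rm (v)] $(\cG,\lambda)$ is Liouville.
\item[\rm (vi)] $(\cG,\lambda)$ is Borel Liouville.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{uniform} gives (iv)$\Rightarrow$(v), and Proposition~\ref{LtoR}
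gives (v)$\Rightarrow$(iii) and (vi)$\Rightarrow$(ii). The implications
(iii)$\Rightarrow$(ii)$\Rightarrow$(i) and (v)$\Rightarrow$(vi) are immediate.
We prove (i)$\Rightarrow$(iv).

Let $\cC$ be the convex set of systems $\theta^x=f\lambda^x$, where $f\ge0$ is
continuous and $\operatorname{supp}f\cap\bft^{-1}(K)$ is compact for every
compact $K\subseteq\cGu$. These systems are continuous. Over a compact set of
units $f$ agrees with a function in $C_c(\cG)$, so $d_\theta$ is continuous by
regularity. Since each $\lambda^x$ is nonzero, there are $0\le f_j\in C_c(\cG)$
and a locally finite partition of unity $(u_j)$ on $\cGu$ with
$\lambda^x(f_j)>0$ on $\operatorname{supp}u_j$. Hence $\cC$ contains the system
\[
 \kappa^x=\sum_j\frac{u_j(x)}{\lambda^x(f_j)}\,f_j\lambda^x .
\]

We claim that for every probability measure $m$ on $\cG$ and every $\ve>0$
there is $\theta\in\cC$ with $\int d_\theta\,dm<\ve$. Let $\mu=\bft_*m$. The
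finite measure
\[
 m'=\int(\kappa^{\bft(\gamma)}+\gamma\kappa^{\bfs(\gamma)})\,dm(\gamma)
\]
is absolutely continuous with respect to $\mu\star\lambda$. By (i), some system
$\sigma$ has $\int d_\sigma\,dm'<\ve/2$. By Lemma~\ref{basic}~c), the system
$\tau=\kappa*\sigma$ has $\int d_\tau\,dm<\ve/2$.

Put $\mu'=\bft_*m+\bfs_*m$. The measure $\mu'\star\lambda$ is Radon, so we can
approximate the density of $\tau$ in $L^1(\mu'\star\lambda)$ by some
$0\le h\in C_c(\cG)$, with $\int\|\tau^x-h\lambda^x\|\,d\mu'(x)<\ve/4$. Let
$c(x)=\lambda^x(h)$ and
\[
 \theta^x=\frac{h\lambda^x}{\max(1,c(x))}+\max(0,1-c(x))\,\kappa^x .
\]
Then $\theta\in\cC$ and
$\|\theta^x-h\lambda^x\|=|1-c(x)|\le\|\tau^x-h\lambda^x\|$. Thus
$\int\|\tau^x-\theta^x\|\,d\mu'(x)<\ve/2$, and Lemma~\ref{basic}~a) proves the
claim.

Now let $B\subseteq\cG$ be compact and $\ve>0$. The real continuous functions
on $B$ which dominate $d_\theta$ for some $\theta\in\cC$ form a convex set.
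Suppose that it is disjoint from the open convex set $\{u:\max_Bu<\ve\}$. Then
the Hahn--Banach theorem gives a probability measure $m$ on $B$ with
$\int d_\theta\,dm\ge\ve$ for all $\theta\in\cC$, contrary to the claim. So
$\sup_Bd_\theta<\ve$ for some $\theta\in\cC$. Letting $\ve\to0$ along an
exhaustion of $\cG$ by compact sets $B$, each in the interior of the next, we
obtain (iv).
\end{proof}

In particular, the uniformity hypothesis in \cite[Theorem~6.7]{CL} can be
dropped, together with the continuity of the approximately invariant measures.

\begin{corollary}
Let a countable discrete monoid $S$ act continuously on a second countable
locally compact space $X$. Then $X\rtimes S$ is Liouville if and only if there
are Borel maps $x\mapsto\theta_n^x$ from $X$ to the probability measures on $S$
with $\norm{\theta_n^x-s\theta_n^{x.s}}\to0$ for all $x\in X$ and $s\in S$.
\end{corollary}

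\subsection{Borel groupoids}
The \emph{orbit relation} of a groupoid is
$E=\{(\bft(\gamma),\bfs(\gamma)):\gamma\in\cG\}$. It is \emph{hyperfinite} if
it is an increasing union of Borel equivalence relations $E_n$ with finite
classes. The choice of indices in the next proof is modelled on the proof that
hyperfinite relations are Borel bounded \cite{BJ}.

\begin{theorem}\label{hyperfinite}
Let $\cG$ be a Borel groupoid with countable fibres and hyperfinite orbit
relation, and let $\lambda$ consist of the counting measures. Then
$(\cG,\lambda)$ is Liouville if and only if it is Reiter.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, it suffices to turn a Reiter sequence $(\theta_l)$ into
a stable sequence. Put $\cG_n=\{\gamma:\bft(\gamma)\,E_n\,\bfs(\gamma)\}$. By
the Lusin--Novikov theorem \cite[18.10]{Ke}, there are Borel maps
$e_j:\cGu\to\cG$ with $\bfs^{-1}(x)=\{e_j(x):j\in\N\}$ for all $x$. The Borel
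sets $K_n=\{e_j(x)^{-1}:j\le n,\ x\in\cGu\}$ increase to $\cG$, and meet each
fibre in a finite set.

For $\gamma\in\cG$, let $c_n(\gamma)$ be the first $e_j(\bfs(\gamma))$ whose
target is $E_n$-equivalent to $\bft(\gamma)$, and put
$r_n(\gamma)=\gamma c_n(\gamma)^{-1}$. Then $r_n:\cG\to\cG_n$ is Borel,
preserves targets, and satisfies $r_n(\eta\gamma)=\eta r_n(\gamma)$ for
$\eta\in\cG_n$. So the systems $\theta_{n,l}^x=(r_n)_*\theta_l^x$ are carried
by $\cG_n$, and $d_{\theta_{n,l}}\le d_{\theta_l}$ on $\cG_n$. By
Lemma~\ref{basic}~c), for every system $\sigma$ carried by $\cG_n$ we have
$\lim_ld_{\sigma*\theta_{n,l}}=0$ on $\cG_n$.

We define systems $\vartheta_n$ carried by $\cG_n$ inductively. Let $\cW_n$ be
the finite set of products of at most $n$ factors taken from
$\vartheta_1,\dots,\vartheta_{n-1}$, including the empty product. Let $l_n(x)$
be the least $l$ such that $d_{\sigma*\theta_{n,l}}(\gamma)\le1/n$ for all
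$\sigma\in\cW_n$ and all of the finitely many $\gamma\in K_n\cap\cG_n$ with
$\bft(\gamma)\,E_n\,x$. The function $l_n$ is Borel and constant on
$E_n$-classes. Put $\vartheta_n^x=\theta_{n,l_n(x)}^x$.

For $\gamma\in\cG_n$ and $\sigma\in\cW_n$, the value
$d_{\sigma*\vartheta_n}(\gamma)$ involves $\vartheta_n^y$ only for $y$ in the
$E_n$-class of $\bft(\gamma)$. Hence $d_{\sigma*\vartheta_n}\le1/n$ on
$K_n\cap\cG_n$. So $(\vartheta_n)$ is stable, with $B_j=K_j\cap\cG_j$.
\end{proof}

\begin{remark}
The semigroupoid of \S\,\ref{no} lies in the Borel groupoid of all $(x,y,w)$
with $x\triangle y$ finite and $w\in\Z$. This groupoid is Reiter and has a
hyperfinite orbit relation, so it is Liouville. Inverses are therefore
essential in Theorem~\ref{hyperfinite}. We do not know whether hyperfiniteness
is. The images of a Reiter sequence under $\bfs$ show that the orbit relation
is $1$-amenable in the sense of \cite{JKL}. A counterexample among Borel
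groupoids with countable fibres would thus give an amenable countable Borel
equivalence relation which is not hyperfinite. To our knowledge, the existence
of such a relation is open.
\end{remark}

\subsection{Locally compact semigroups}
Our last example shows that the converse of Corollary~\ref{uniform} fails. In
view of Theorem~\ref{counter}, the Liouville property thus lies strictly
between the uniform and the pointwise forms of Reiter's condition.

\begin{example}\label{monoid}
Let $K=\{0\}\cup\{1/j:j\in\N\}$, and let $S$ be the free commutative monoid on
$K$, topologised as the disjoint union of the compact spaces
$K^n/\mathrm{Sym}(n)$, $n\ge0$. It is countable and locally compact. Any finite
measure $\lambda$ which charges every point makes it a semigroupoid with one
unit and a quasi-Haar system. Enumerate $K$ as $k_1,k_2,\dots$, and let
$\theta_n$ be uniform on the products $k_1^{m_1}\cdots k_n^{m_n}$ with
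$0\le m_i<n$. This is a Reiter sequence with commuting terms, so $(S,\lambda)$
is Liouville.

On the other hand, let $S_j$ be the set of elements having the generator $1/j$
as a factor. Each element lies in only finitely many $S_j$, so
$\theta(S_j)\to0$ for every probability measure $\theta$. The translate of
$\theta$ by the generator $1/j$ is carried by $S_j$. Therefore
$\sup_Kd_\theta=2$, and there is no uniform Reiter sequence.
\end{example}

\end{document}
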